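\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Complete symmetry breaking for the H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which symmetries survive in the solutions of
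$$
\left\{
\begin{array}{ll}
-\Delta u=|x|^{\al}u^p &\text{ in }B,\\
u>0& \text{ in }B,\\
u=0 & \text{ on }\de B,
\end{array}\right.
$$
in the unit ball $B\subset\R^N$, $N\ge3$. We show that every finite subgroup of $O(N)$ is the exact symmetry group of a solution, for all small $\al>0$ and all $p$ in an interval ending at the H\'enon exponent $p_\al$. The same holds for finite energy entire solutions at $p=p_\al$. In particular there are positive solutions with no orthogonal symmetry at all. These exist in a portion of the supercritical range which tends to the whole as $\al\to0$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
This paper is devoted to the symmetries of the solutions of the H\'enon problem \cite{H}
\begin{equation}\label{1}
\left\{
\begin{array}{ll}
-\Delta u=|x|^{\al}u^p & \text{ in }B,\\
u>0& \text{ in }B,\\
u=0 & \text{ on }\de B.
\end{array}\right.
\end{equation}
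Throughout, $B$ denotes the unit ball of $\R^N$, $N\ge3$, $\al>0$, and
\[
p_0=\frac{N+2}{N-2},\qquad p_\al=\frac{N+2+2\al}{N-2}.
\]
Ni \cite{Ni} found a radial solution for each $p\in(1,p_\al)$, and the Pohozaev identity rules out solutions for $p\ge p_\al$. At the endpoint the natural problem is
\begin{equation}\label{2}
-\Delta u=|x|^\al u^{p_\al},\quad u>0\quad\text{in }\R^N,\qquad u\in C^2(\R^N)\cap D^{1,2}(\R^N).
\end{equation}
We measure the symmetry of a solution by the group
\[
\Sym(u)=\{g\in O(N)\,:\,u\circ g=u\}.
\]
Two solutions are \emph{congruent} if they differ by an element of $O(N)$ and, in the case of \eqref{2}, by a dilation.

When $\al=0$ all solutions of \eqref{1} are radial \cite{GNN}, and all solutions of \eqref{2} are radial about some point \cite{CGS}. A positive weight destroys this rigidity. Smets, Su and Willem \cite{SSW} discovered nonradial ground states, and Amadori and Gladiali showed that symmetry also breaks along the curve of radial solutions.

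\begin{theorem}[Amadori and Gladiali, \cite{AG}]\label{tAG}
If $0<\al\le1$, an unbounded continuum of nonradial, $O(N-1)$-invariant solutions of \eqref{1} branches off the radial solutions at some $p\in(1,p_\al)$.
\end{theorem}

Many other nonradial solutions are now known. For $p$ just below $p_0$ there are the multi-peak solutions of \cite{PS}, and for $p=p_0$ those of \cite{S,WY,HCZ}. In the supercritical range $p_0<p<p_\al$, solutions have been obtained by minimizing in symmetric spaces or cones \cite{BS,CM,Du,GG}, by bifurcation \cite{A,FN}, and by gluing a large number of peaks \cite{LP}. For \eqref{2}, Gladiali, Grossi and Neves \cite{GGN} proved bifurcation at the even values of $\al$, and Le \cite{Le} has recently found $O(N-1)\times O(1)$-invariant nonradial solutions for every $\al>2$. The paper \cite{Le} also announces a companion work, which we have not seen, on concentrating solutions for $\al$ near $0$.

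In these results the symmetry is broken only in part. Ground states keep an axis of symmetry \cite{SW}, and the other constructions rely on a group of invariance in order to gain compactness or to reduce the number of unknowns. It is therefore natural to ask how far symmetry breaking can go. Must a positive solution keep some symmetry? Which groups occur as $\Sym(u)$? As far as we know, no solution of \eqref{1} or \eqref{2} has been shown to have a trivial symmetry group. We prove that there is no restriction at all among finite groups, however small the weight exponent is.

\begin{theorem}\label{tball}
Let $N\ge3$, let $\Ga$ be any finite subgroup of $O(N)$, and let $\ell\in\N$. There exist $\al_0,\delta>0$ such that, whenever
\[
0<\al<\al_0\qquad\text{and}\qquad p_\al-\delta\al<p<p_\al,
\]
problem \eqref{1} has at least $\ell$ pairwise noncongruent classical solutions with $\Sym(u)=\Ga$.
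\end{theorem}

\begin{theorem}\label{tspace}
Let $N$, $\Ga$ and $\ell$ be as above. For all sufficiently small $\al>0$, problem \eqref{2} has at least $\ell$ pairwise noncongruent solutions with $\Sym(u)=\Ga$ and $u(x)=O(|x|^{2-N})$ at infinity.
\end{theorem}

For the trivial group we can move across the supercritical interval.

\begin{theorem}\label{tasym}
For each $N\ge3$ there is a finite set $\mathcal E\subset(0,1)$ with the following property. Given a compact set $\mathcal I\subset[0,1)\setminus\mathcal E$ and $\ell\in\N$, there exists $\al_0>0$ such that, for
\[
0<\al<\al_0,\qquad p=\om p_0+(1-\om)p_\al,\qquad \om\in\mathcal I\setminus\{0\},
\]
problem \eqref{1} has at least $\ell$ pairwise noncongruent classical solutions with $\Sym(u)=\{\mathrm{Id}\}$.
\end{theorem}

These results are perturbative: $\al_0$ and $\delta$ depend on $\Ga$ and $\ell$, and the method needs $p>p_0$. We do not know whether all finite groups occur at one fixed $\al$, or for subcritical $p$. We also do not decide the fate of the continuum of Theorem \ref{tAG}. Our solutions blow up as $\al\to0$. For \eqref{2} this is unavoidable, by the bounded amplitude rigidity theorem of \cite{Le}.

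Solutions without symmetry were constructed by Ao, Musso, Pacard and Wei \cite{AMPW} for the planar nonlinear Schr\"odinger equation. Those solutions change sign, and their asymmetry comes from the geometry of a network of peaks. Our mechanism is different. For small $\al$ every $p\in(p_0,p_\al]$ is slightly supercritical, so a peak can be a tower of any number of positive bubbles. We use \emph{the heights of the towers as labels}. We place towers on many $\Ga$-orbits and give the $j$-th orbit the height $J+j$. When $J$ is large the heights are almost equal in ratio, and the balance of forces is hardly affected. On the other hand, a symmetry of the solution must preserve each orbit separately. A capacity argument shows that the balanced points cannot be covered by $|\Ga|$ hyperplanes, and then only the elements of $\Ga$ can do so. No nondegeneracy of the configuration is needed for Theorems \ref{tball} and \ref{tspace}.

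Positive towers were discovered by del Pino, Dolbeault and Musso \cite{DDM} for the supercritical Brezis--Nirenberg problem. Towers at several points are due to Ge, Jing and Pacard \cite{GJP}, which is the closest precedent for our gluing; see also \cite{MP}. Reduced energies of the type met here go back to \cite{BLR,DFM}, and Pohozaev identities were used to compute reduced equations in \cite{PWY}. We give a complete proof of the reduction, since we need it with a weight, in all dimensions, and uniformly as the ball expands to $\R^N$.

Section \ref{s2} introduces the towers and solves the equation up to finitely many Lagrange multipliers. Section \ref{s3} describes the gradient of the reduced energy. In Section \ref{s4} we find its critical points and prove the three theorems. Two finite dimensional facts are postponed to the Appendix.

\section{Preliminaries on bubble towers}\label{s2}
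We set $\ka=\frac{N-2}2$, $c_N=N(N-2)$ and $\sigma=|S^{N-1}|$. In place of $(\al,p)$ we use two parameters $\e>0$ and $\om\in[0,1)$, and write
\begin{equation}\label{par}
p=p_0+\e,\qquad \al=A\e,\qquad A=\frac{\ka}{1-\om},\qquad R=\om^{-\frac1{N-2}}\in(1,\infty].
\end{equation}
Thus $p=\om p_0+(1-\om)p_\al$ and $\e\le\al/\ka$. Let $B_R$ be the ball of radius $R$ about the origin, with $B_\infty=\R^N$, and put
\[
G(x,y)=|x-y|^{2-N}-H(x,y),\qquad H(x,y)=\Big(R^2-2x\cdot y+\frac{|x|^2|y|^2}{R^2}\Big)^{-\ka},
\]
with $H=0$ if $R=\infty$. The inverse of the Dirichlet Laplacian is
\[
\cG h=\frac1{(N-2)\sigma}\int_{B_R}G(\cdot,y)h(y)\,dy .
\]
We look for nonzero solutions of
\begin{equation}\label{eq}
u=\cG f(\cdot,u),\qquad f(x,u)=c_N|x|^\al u_+^p .
\end{equation}
They are positive. If $\om>0$, then $(c_NR^{2+\al})^{1/(p-1)}u(Rx)$ solves \eqref{1}. If $\om=0$, a constant multiple of $u$ solves the equation in \eqref{2}. We write $F=F(x,u)=\frac{c_N}{p+1}|x|^\al u_+^{p+1}$.

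The bubble $U(y)=(1+|y|^2)^{-\ka}$ satisfies $-\Delta U=c_NU^{p_0}$ and $c_N\int U^{p_0}=(N-2)\sigma$. We use its nondegeneracy \cite{BE}: the solutions in $D^{1,2}(\R^N)$ of $-\Delta Z=c_Np_0U^{p_0-1}Z$ are the linear combinations of
\[
Z_0=y\cdot\na U+\ka U,\qquad Z_j=\de_jU\quad(1\le j\le N).
\]
Finally we put
\[
a=\frac{c_N}{p_0+1}\int_{\R^N}U^{p_0+1},\qquad \tau=\frac{a\,\e}{(N-2)\sigma}.
\]

Fix $k\ge1$ and positive integers $m_1,\dots,m_k$, the \emph{heights}. Let $M=\sum m_i$. Consider parameters
\[
q=(\La_i,\xi_i,d_{il},\eta_{il}),\qquad 1\le i\le k,\quad 1\le l<m_i .
\]
We call $(\om,q)$ \emph{admissible} if $\La_i,d_{il}>0$, the $\xi_i$ are distinct points of $B_R\setminus\{0\}$, and $\eta_{il}\in\R^N$ with $|\eta_{il}|<2$. The scales and centres of the bubbles in the $i$-th tower are defined by
\begin{equation}\label{tower}
\mu_{i1}^\ka=\sqrt\tau\,\La_i,\quad \xi_{i1}=\xi_i,\qquad
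\Big(\frac{\mu_{i,l+1}}{\mu_{il}}\Big)^\ka=\tau d_{il},\quad \xi_{i,l+1}=\xi_{il}+\mu_{il}\eta_{il}.
\end{equation}
For an index $b=(i,l)$, $1\le l\le m_i$, let $U_b(x)=\mu_b^{-\ka}U((x-\xi_b)/\mu_b)$. Set
\[
W=\sum_bU_b,\qquad \overline W=\sum_b\cG(c_NU_b^{p_0}),\qquad \|\phi\|=\sup_{B_R}\frac{|\phi|}{W},
\]
and let $\mathcal X$ be the Banach space of continuous functions on $B_R$ with finite norm. We have $0\le\overline W\le W$. The maximum principle gives
\begin{equation}\label{proj}
\cG(c_NU_b^{p_0})=U_b-\mu_b^\ka H(\cdot,\xi_b)\big(1+O(\mu_b^2)\big).
\end{equation}

In this section and the next, $(\om,q)$ ranges in a compact set $\cQ$ of admissible pairs and $\e$ is small. Constants and remainders are uniform on $\cQ$; they may depend on the heights. To prove a uniform limit we take sequences with $\e\to0$ and $(\om,q)$ convergent, and we omit the index. We enlarge $\cQ$ slightly when we differentiate in $q$.

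For $\rho\ge4$ the \emph{core} of the bubble $b=(i,l)$ is
\[
D_b(\rho)=\{\xi_b+\mu_by\,:\,|y|\le\rho,\ |y-\eta_b|\ge1/\rho\}.
\]
Conditions involving $\eta_b$ are always omitted when $l=m_i$.

\begin{lemma}\label{pot}
\begin{enumerate}
\item[(i)] We have $|x|^\al W^\e\le C$ in $B_R$. For fixed $\rho$, the functions $W/U_b$, $\overline W/U_b$ and $|x|^\al W^\e$ tend to $1$ uniformly on $D_b(\rho)$.
\item[(ii)] If $|h|\le CW^{p_0}$, then $\|\cG h\|\le C'$. If moreover $h/W^{p_0}\to0$ uniformly on $D_b(\rho)$ for every $b$ and $\rho$, then $\|\cG h\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W\le\e^{-C}$, the first bound is clear for bounded $|x|$. Large values of $|x|$ occur only if $\om<1/2$. In that case $\al\le2\ka\e$ and $W\le|x|^{-2\ka}$ for large $|x|$, so the bound holds again.

On $D_b(\rho)$ we have $\mu_b^\ka U_{b'}\to0$ for each $b'\ne b$. Indeed, within the same tower this quantity is at most $(\mu_b/\mu_{b'})^\ka$ if $b'$ precedes $b$, and at most $C_\rho(\mu_{b'}/\mu_b)^\ka$ if $b'$ follows $b$. The bubbles of the other towers are bounded there. Together with \eqref{proj}, $\e\log\mu_b\to0$ and $\xi_i\neq0$, this proves (i).

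For $|\eta|\le2$ an elementary computation gives
\[
\int_{\{|y|>\rho\}\cup\{|y-\eta|<1/\rho\}}\frac{U^{p_0}(y)}{|x-y|^{N-2}}\,dy\le C\rho^{-2}U(x),\qquad x\in\R^N.
\]
By scaling, $\cG(U_b^{p_0})\le CU_b$ and $\cG(U_b^{p_0}\mathbf 1_{B_R\setminus D_b(\rho)})\le C\rho^{-2}U_b$. As $W^{p_0}\le C\sum_bU_b^{p_0}$, the first claim in (ii) follows. Under the additional hypothesis we get $\|\cG h\|\le o(1)+C\rho^{-2}$ for every $\rho$, which is the second claim.
\end{proof}

Fix a nonzero radial function $\chi\ge0$ in $C_c^\infty(\{3<|y|<4\})$, and let
\[
Y_j=\chi Z_j,\qquad Y_{bj}(x)=\mu_b^{-\ka-2}\,Y_j\Big(\frac{x-\xi_b}{\mu_b}\Big),\qquad 0\le j\le N.
\]
The matrix $(\int Y_jZ_{j'})$ is diagonal and positive. Moreover $Y_{bj}$ is supported in $D_b(4)$, and $|Y_{bj}|\le CW^{p_0}$. We consider the following problem for a function $u$ and real numbers $c=(c_{bj})$:
\begin{equation}\label{aux}
u=\cG\Big(f(\cdot,u)+\sum_{b,j}c_{bj}Y_{bj}\Big),\qquad \int(u-U_b)\,Y_{bj}\,dx=0\quad\text{for all }b,j.
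\end{equation}
Each constraint involves only its own bubble. This choice will give an exact formula for the gradient of the energy.

\begin{proposition}\label{red}
There is $\rho_0>0$ such that, for small $\e$, problem \eqref{aux} has a unique solution $(u_q,c)$ with $\|u_q-\overline W\|+|c|\le\rho_0$. It is of class $C^1$ in $q$, and $\|u_q-\overline W\|+|c|\to0$ as $\e\to0$.
\end{proposition}

\begin{proof}
Put $V=c_Np_0W^{p_0-1}$, and define on $\mathcal X\times\R^{M(N+1)}$ the linear map
\[
\cL(\phi,c)=\Big(\phi-\cG\big(V\phi+\textstyle\sum c_{bj}Y_{bj}\big),\ \big(\int\phi Y_{bj}\big)_{b,j}\Big).
\]

\smallskip\noindent\emph{Step 1 - A uniform lower bound for $\cL$.}
Suppose that $\|\phi\|+|c|=1$ and $\cL(\phi,c)\to0$ along a sequence with $\e\to0$. Let $\psi=\cG(V\phi+\sum c_{bj}Y_{bj})$, so that $\|\phi-\psi\|\to0$. Fix $b$. By Lemma \ref{pot} and elliptic estimates, along a subsequence $c_{bj}\to c_j$ and $\mu_b^\ka\psi(\xi_b+\mu_by)$ converges to some $\psi_b$, in $C^1_{\rm loc}$ away from the limit of $\eta_b$. We have $|\psi_b|\le U$, so the possible singularity is removable, and
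\[
-\Delta\psi_b-c_Np_0U^{p_0-1}\psi_b=\sum_jc_jY_j\quad\text{in }\R^N,\qquad \int\psi_bY_j=0 .
\]
Interior estimates give $\na\psi_b=O(|y|^{1-N})$. Hence $\psi_b\in D^{1,2}$, and testing with $Z_j$ yields $c_j=0$. Nondegeneracy and the orthogonality conditions now give $\psi_b=0$.

Thus $c\to0$, and $\phi/W\to0$ uniformly on every core. By Lemma \ref{pot}(ii), $\|\psi\|\to0$, a contradiction.

\smallskip\noindent\emph{Step 2 - Invertibility.}
For fixed parameters the map $\phi\mapsto\cG(V\phi)$ is compact on $\mathcal X$. This is standard if $R<\infty$. If $R=\infty$, cutting $V$ off outside a large ball changes the map by an operator of small norm. After the cutoff, the images of a bounded set are bounded in $C^1_{\rm loc}$ and have the form $(\mathrm{const}+O(|x|^{-1}))|x|^{2-N}$ at infinity, uniformly. They therefore form a relatively compact set.

So $\cL$ is a compact perturbation of the identity. By Step 1 it is invertible, with $\|\cL^{-1}\|\le C_0$ for all small $\e$.

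\smallskip\noindent\emph{Step 3 - The nonlinear problem.}
With $u=\overline W+\phi$, write \eqref{aux} as $\cT(\phi,c)=0$, where
\[
\cT(\phi,c)=\Big(u-\cG\big(f(\cdot,u)+\textstyle\sum c_{bj}Y_{bj}\big),\ \big(\int(u-U_b)Y_{bj}\big)_{b,j}\Big).
\]
This map is $C^1$, because $f(x,u)=c_N|x|^\al W^\e\,W^{p_0}(u/W)_+^p$. Lemma \ref{pot}, applied to $h=c_N\sum U_b^{p_0}-f(\cdot,\overline W)$, gives $\cT(0,0)\to0$.

Apply the same lemma to $h=(f_u(\cdot,\overline W+\phi)-V)\psi$ with $\|\psi\|\le1$. It shows that $\|D\cT(\phi,c)-\cL\|\to0$ whenever $\e\to0$ and $\|\phi\|\to0$. Hence there is $\rho_0$ such that $\|D\cT-\cL\|\le1/(2C_0)$ on the closed ball of radius $\rho_0$, for all small $\e$.

Then $\mathrm{Id}-\cL^{-1}\cT$ is a contraction of this ball, and its fixed point tends to zero. For fixed $\e$ and $\om$, the norms attached to different $q$ are equivalent and vary continuously. The dependence on $q$ follows from the implicit function theorem.
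\end{proof}

\begin{remark}\label{equiv}
By uniqueness the construction is equivariant. Replacing all $\xi_i,\eta_{il}$ by $g\xi_i,g\eta_{il}$, with $g\in O(N)$, replaces $u_q$ by $u_q\circ g^{-1}$. Permuting towers of equal height leaves $u_q$ unchanged.
\end{remark}

We record what we shall use about $u=u_q$. In $B_R$,
\begin{equation}\label{glob}
|u|\le CW,\qquad |\Delta u|\le C\sum_bU_b^{p_0},\qquad F\le C\sum_bU_b^{p_0+1}.
\end{equation}
On each core $D_b(\rho)$,
\begin{equation}\label{core}
-\Delta u=(c_N+o(1))U_b^{p_0},\qquad F=\Big(\frac{c_N}{p_0+1}+o(1)\Big)U_b^{p_0+1}.
\end{equation}
Also $\mu_b^\ka u(\xi_b+\mu_by)\to U$ in $C^1_{\rm loc}$ away from $\eta_b$. Now $\int U_b^{p_0}$ is a constant multiple of $\mu_b^\ka$, while $\int U_b^{p_0+1}$ is constant. Only a fraction $O(\rho^{-2})$ of either integral lies outside $D_b(\rho)$. It follows that
\begin{equation}\label{meas}
\tau^{-1/2}(-\Delta u)\,dx\rightharpoonup(N-2)\sigma\sum_i\La_i\delta_{\xi_i},\qquad F\,dx\rightharpoonup a\sum_im_i\delta_{\xi_i}.
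\end{equation}
The total variations of these measures are bounded, and they tend to zero outside any neighborhood of the points $\xi_i$. If $R=\infty$, then $u=O(|x|^{2-N})$ and $\na u=O(|x|^{1-N})$, so $u\in D^{1,2}(\R^N)$.

\section{Asymptotic behavior of the reduced energy}\label{s3}
We define the reduced energy by
\[
\Phi_{\e,\om}(q)=-\frac1{a\e}\int_{B_R}\Big(\frac12|\na u_q|^2-F(x,u_q)\Big)dx .
\]
We also write
\[
E_b=\sum_jc_{bj}Y_{bj},\qquad E=\sum_bE_b=-\Delta u-f(x,u),\qquad S_\zeta u=(x-\zeta)\cdot\na u+\ka u .
\]

\begin{lemma}\label{grad}
The function $\Phi_{\e,\om}$ is of class $C^1$. Along any $C^1$ curve of parameters $q$,
\begin{equation}\label{dPhi}
a\e\,\dot\Phi_{\e,\om}=\sum_b\int E_b\Big(\frac{\dot\mu_b}{\mu_b}\,S_{\xi_b}u+\dot\xi_b\cdot\na u\Big)dx .
\end{equation}
If $\e$ is small and $q$ is a critical point, then $u_q$ is a positive classical solution of \eqref{eq}.
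\end{lemma}

\begin{proof}
By Proposition \ref{red}, both $u_q/W$ and $\Delta u_q/W^{p_0}$ are $C^1$ functions of $q$ with values in $L^\infty$. So $\Phi_{\e,\om}$ is $C^1$ and $a\e\,\dot\Phi_{\e,\om}=-\int E\dot u$. The constraints in \eqref{aux} can be written
\[
\int\mu_b^\ka\,u_q(\xi_b+\mu_by)\,Y_j(y)\,dy=\int UY_j\,dy,
\]
and the right side does not depend on $q$. Differentiating, we find
\[
\int\Big(\dot u+\frac{\dot\mu_b}{\mu_b}S_{\xi_b}u+\dot\xi_b\cdot\na u\Big)Y_{bj}\,dx=0,
\]
which gives \eqref{dPhi}.

The map $q\mapsto(\mu_b,\xi_b)_b$ is a local diffeomorphism. At a critical point, therefore, $\int E_bS_{\xi_b}u=0$ and $\int E_b\na u=0$ for each $b$. After rescaling, these equations read
\[
\sum_jc_{bj}\int Y_j\,(Z_{j'}+o(1))=0,\qquad 0\le j'\le N.
\]
They force $c=0$. Positivity and regularity follow from \eqref{eq} and \eqref{glob}.
\end{proof}

\subsection{The gradient as $\e$ goes to $0$}
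The limit energy is
\begin{equation}\label{Phi}
\Phi_\om(q)=\Psi_\om(\La,\xi)+\sum_i\sum_{l<m_i}\Big(d_{il}\,U(\eta_{il})-(m_i-l)\log d_{il}\Big),
\end{equation}
where
\begin{equation}\label{Psi}
\Psi_\om=\sum_{i<j}\La_i\La_jG(\xi_i,\xi_j)-\frac12\sum_i\La_i^2H(\xi_i,\xi_i)+\sum_im_i\big(A\log|\xi_i|-\log\La_i\big).
\end{equation}

\begin{proposition}\label{C1}
As $\e\to0$, $\na\Phi_{\e,\om}-\na\Phi_\om\to0$ uniformly on $\cQ$.
\end{proposition}

\begin{proof}
By \eqref{tower}, changing one of the parameters translates or dilates the upper part of one tower as a rigid body. By \eqref{dPhi}, the corresponding derivative is an integral of $E\na u$ or $ES_\zeta u$ over a ball containing that part.

\smallskip\noindent\emph{Step 1 - Two identities.}
Let $\cB$ be a ball of centre $\zeta$ and radius $r$ with closure in $B_R\setminus\{0\}$. Let $v$ be the Newtonian potential of $g=(-\Delta u)\mathbf 1_{\cB}$, so that $-\Delta v=g$, and put $w=u-v$. Exchanging the two variables in the double integrals shows that
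\[
\int g\,\na v=0,\qquad \int g\,S_\zeta v=0 .
\]
Integrating by parts the terms containing $f$, and using $\ka(p+1)-N=\ka\e$, we obtain
\begin{align}
\int_{\cB}E\,\na u&=\int_{\cB}g\,\na w+\al\int_{\cB}F\frac{x}{|x|^2}-\int_{\de\cB}F\nu,\label{P1}\\
\int_{\cB}E\,S_\zeta u&=\int_{\cB}g\,S_\zeta w-\int_{\cB}\Big(\ka\e-\al\frac{(x-\zeta)\cdot x}{|x|^2}\Big)F-r\int_{\de\cB}F.\label{P2}
\end{align}

\smallskip\noindent\emph{Step 2 - The variables $\La_i,\xi_i$.}
Take $\zeta=\xi_i$ and $r$ small and fixed. Then $\cB$ contains the supports of the $E_b$ belonging to the $i$-th tower and meets no other. By \eqref{dPhi},
\[
a\e\,\na_{\xi_i}\Phi_{\e,\om}=\int_{\cB}E\,\na u,\qquad \ka a\e\,\La_i\de_{\La_i}\Phi_{\e,\om}=\int_{\cB}E\,S_{\xi_i}u .
\]
In the concentric ball of radius $2r$ we have $\Delta w=O(\tau^{p_0/2})=o(\sqrt\tau)$. On its boundary $W=O(\sqrt\tau)$. There, by Proposition \ref{red}, \eqref{proj} and \eqref{meas}, $\tau^{-1/2}w$ converges uniformly to the harmonic function
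\[
h_i(x)=\sum_{j\ne i}\La_jG(x,\xi_j)-\La_iH(x,\xi_i).
\]
Hence $\tau^{-1/2}w\to h_i$ in $C^1(\overline\cB)$. On $\de\cB$ we have $F=O(\tau^{(p_0+1)/2})=o(\e)$. We insert \eqref{meas} in \eqref{P1} and \eqref{P2}, and recall that $(N-2)\sigma\tau=a\e$ and $\al=A\e$. This gives
\begin{align*}
\na_{\xi_i}\Phi_{\e,\om}&=\La_i\na h_i(\xi_i)+Am_i\frac{\xi_i}{|\xi_i|^2}+o(1),\\
\La_i\de_{\La_i}\Phi_{\e,\om}&=\La_ih_i(\xi_i)-m_i+o(1).
\end{align*}
The main terms are the corresponding derivatives of \eqref{Psi}.

\smallskip\noindent\emph{Step 3 - The variables $d_{il},\eta_{il}$.}
Write $\mu=\mu_{il}$, $d=d_{il}$, $\eta=\eta_{il}$ and $r_0=\e^{1/(N-2)}$. Take $\zeta=\xi_{i,l+1}$ and $r=r_0\mu$. Since $\mu_{i,l+1}=O(r_0^2\mu)$, for fixed $\rho$ and small $\e$ the ball $\cB$ contains the cores of the bubbles $(i,l')$ with $l'>l$, and meets no other core. Thus
\[
a\e\,\na_{\eta}\Phi_{\e,\om}=\mu\int_{\cB}E\,\na u,\qquad \ka a\e\,d\,\de_d\Phi_{\e,\om}=\int_{\cB}E\,S_\zeta u .
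\]
We pass to the variable $y=(x-\xi_{il})/\mu$ and set
\[
\tilde u=\mu^\ka u,\qquad \tilde w=\mu^\ka w,\qquad \tilde g=\mu^{\ka+2}g,\qquad \tilde F=\mu^NF.
\]
The ball $\cB$ becomes $\{|y-\eta|<r_0\}$.

We first estimate the mass of $\tilde g$ by \eqref{glob} and \eqref{core}. The bubble $(i,l+1)$ contributes $(N-2)\sigma\tau d\,(1+o(1))$. The later bubbles contribute $O(\e^2)$, and all the others $O(r_0^N)=o(\e)$. Arguing in the same way for $F$, we get
\begin{equation}\label{inner}
\int|\tilde g|=O(\e),\qquad\int\tilde g=a\e d+o(\e),\qquad\int_{\cB}F=a(m_i-l)+o(1).
\end{equation}

For $r_0\le|y-\eta|\le1$ we have $\mu^\ka W\le C(1+\e|y-\eta|^{2-N})\le C$. This has two consequences. First, the integral of $\tilde F$ over $\{|y-\eta|=r_0\}$ is $O(r_0^{N-1})=o(\e)$, so the boundary terms are negligible. Second, $|\Delta\tilde w|\le C$ in the whole ball $\{|y-\eta|<1\}$, since $\tilde w$ is harmonic for $|y-\eta|<r_0$.

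Away from $\eta$ we have $\tilde w=\tilde u+O(\e)\to U$. By the maximum principle and interior estimates, $\tilde w$ is bounded in $C^{1,1/2}(\{|y-\eta|\le1/2\})$. It therefore converges to $U$ in $C^1$ on this ball. Now \eqref{P1}, \eqref{P2} and \eqref{inner} yield
\[
\na_\eta\Phi_{\e,\om}=d\,\na U(\eta)+O(\mu)+o(1),\qquad d\,\de_d\Phi_{\e,\om}=d\,U(\eta)-(m_i-l)+o(1),
\]
in agreement with \eqref{Phi}.
\end{proof}

\subsection{Dilations as $p$ goes to $p_\al$}
Let $\de_s$ denote the derivative along the dilations
\[
(\La_i,\xi_i,d_{il},\eta_{il})\mapsto(e^{\ka s}\La_i,e^s\xi_i,d_{il},\eta_{il}).
\]
Then $\de_s\Phi_\om=O(\om)$, and Proposition \ref{C1} does not determine the sign of $\de_s\Phi_{\e,\om}$ when $\om$ is very small. The next estimate allows us to reach $p_\al$ with $\al$ fixed.

\begin{proposition}\label{dil}
If $\om=0$, then $\de_s\Phi_{\e,\om}=0$. Moreover, uniformly on $\cQ$,
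\[
\de_s\Phi_{\e,\om}=\ka\om\Big(M-\big(\textstyle\sum_i\La_i\big)^2+o(1)\Big)\qquad\text{as }(\e,\om)\to(0,0).
\]
\end{proposition}

\begin{proof}
Here $\dot\mu_b=\mu_b$ and $\dot\xi_b=\xi_b$ for all $b$. By \eqref{dPhi} and the Pohozaev identity,
\begin{equation}\label{P3}
a\e\,\de_s\Phi_{\e,\om}=\int_{B_R}E\,S_0u=(\al-\ka\e)\int_{B_R}F-\frac R2\int_{\de B_R}(\de_\nu u)^2 .
\end{equation}
If $R=\infty$ the boundary term is absent, by the decay of $u$ and $\na u$. Since $\al-\ka\e=\ka\e\om/(1-\om)$, the first claim follows. By \eqref{meas}, the first term on the right of \eqref{P3} equals $\ka a\e\om(M+o(1))$.

Let $R<\infty$ and $z\in\de B_R$. Then
\[
-\de_\nu u(z)=\int_{B_R}P(x,z)(-\Delta u)(x)\,dx,\qquad P(x,z)=\frac{R^2-|x|^2}{\sigma R|x-z|^N}.
\]
As $R\to\infty$, the function $\sigma R^{N-1}P$ tends to $1$ locally uniformly in $x$, and it is bounded for $|x|\le R/2$. For $|x|\ge R/2$ we have $|\Delta u|\le C\tau^{p_0/2}R^{-N-2}$, while $\int_{B_R}P\,dx=R/N$. So \eqref{meas} gives, uniformly in $z$,
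\[
-\de_\nu u(z)=(N-2)\sqrt\tau\,R^{1-N}\Big(\sum_i\La_i+o(1)\Big).
\]
Since $R^{2-N}=\om$, we get $\frac R2\int_{\de B_R}(\de_\nu u)^2=\ka a\e\om\big((\sum\La_i)^2+o(1)\big)$, and the proof is complete.
\end{proof}

\section{The symmetry breaking result}\label{s4}
Critical points will come from the following form of Wa\.zewski's principle (see \cite{C}), proved in the Appendix. Its hypotheses are stable under small uniform perturbations of the gradient.

\begin{lemma}\label{block}
Let $X$ be a finite product of nonempty compact manifolds with boundary, and let $D$ be a finite product of closed Euclidean balls. Let $\varphi$ be of class $C^1$ near $X\times D$. Assume that its outer normal derivative is positive on each face coming from a factor of $X$, and negative on each face coming from a factor of $D$. Then $\varphi$ has a critical point in the interior of $X\times D$.
\end{lemma}

The internal variables of the towers fit into this scheme. In terms of $t_{il}=d_{il}U(\eta_{il})$ and $\eta_{il}$, the summands in \eqref{Phi} become
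\[
t_{il}-(m_i-l)\log t_{il}-\ka(m_i-l)\log(1+|\eta_{il}|^2).
\]
Hence the required signs hold with
\begin{equation}\label{tblock}
\big\{\tfrac12\le t_{il}\le m_i\big\}\ \text{ as factors of }X,\qquad\{|\eta_{il}|\le1\}\ \text{ as factors of }D.
\end{equation}

Next we show that the symmetry group can be read off from the labelled points.

\begin{lemma}\label{sym}
Let $\Ga\subset O(N)$ be a finite group. Suppose that, for every $(\om,q)\in\cQ$, the function $u_q$ is $\Ga$-invariant and the stabilizer in $O(N)$ of the measure $\sum_im_i\delta_{\xi_i}$ is $\Ga$. Then $\Sym(u_q)=\Ga$ on $\cQ$ for all small $\e$.
\end{lemma}

\begin{proof}
Let $\varrho\in(0,1)$ be such that distinct elements of $\Ga$ are more than $3\varrho$ apart in the operator norm. Every $g\in\Sym(u_q)$ preserves the measure $F\,dx$. By \eqref{meas} and compactness, for small $\e$ every such $g$ is at distance less than $\varrho$ from $\Ga$.

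It follows that $\Ga'=\{g\in\Sym(u_q):\|g-\mathrm{Id}\|<\varrho\}$ is closed under products. An orthogonal map other than the identity has a power at distance at least $1$ from the identity, so $\Ga'=\{\mathrm{Id}\}$. If $g\in\Sym(u_q)$ and $h\in\Ga$ satisfy $\|g-h\|<\varrho$, then $h^{-1}g\in\Ga'$. Hence $g=h$.
\end{proof}

Now fix a finite group $\Ga\subset O(N)$ and $n\ge3$, and put $k=n|\Ga|$. We index $k$ points by $i=(j,g)\in\{1,\dots,n\}\times\Ga$. Given $L_1,\dots,L_n>0$ and $\theta_1,\dots,\theta_n\in S^{N-1}$, set $L_{(j,g)}=L_j$ and $\theta_{(j,g)}=g\theta_j$. Let $\mathcal M_n$ be the manifold of those $(L,\theta)$ for which the $k$ points $\theta_i$ are distinct. On it we define
\[
\mathcal F(L,\theta)=\frac1{2k^2}\sum_{i\ne i'}\frac{L_iL_{i'}}{|\theta_i-\theta_{i'}|^{N-2}}-\frac1k\sum_i\log L_i .
\]
We call a configuration \emph{spread} if its $k$ points are not contained in a union of $|\Ga|$ hyperplanes through the origin.

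\begin{proposition}\label{spread}
The sublevel sets of $\mathcal F$ are compact. If $n$ is large enough, every minimizer of $\mathcal F$ is spread.
\end{proposition}

\begin{proof}
\emph{Step 1 - Compactness.}
Since $|\theta_i-\theta_{i'}|\le2$,
\[
\mathcal F\ge\frac1{2k(k-1)}\sum_{i\ne i'}\Big(2^{1-N}L_iL_{i'}-\log(L_iL_{i'})\Big).
\]
On a sublevel set, therefore, all the products $L_iL_{i'}$ with $i\neq i'$ stay in a compact subset of $(0,\infty)$. As $k\ge3$, so does each $L_i$. The mutual distances of the points are then bounded below.

\smallskip\noindent\emph{Step 2 - Bounds independent of $n$.}
Almost every point of the sphere has trivial stabilizer in $\Ga$. So there is a closed cap whose images under $\Ga$ are disjoint. Take $L_j=1$ and choose the $\theta_j$ independently and uniformly in this cap. The kernel $|\theta-\theta'|^{2-N}$ is integrable on $S^{N-1}$, so the expected value of $\mathcal F$ is bounded. Thus $\min\mathcal F\le C_0$, with $C_0$ independent of $n$.

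At a minimizer, differentiation with respect to the $L_j$ gives
\begin{equation}\label{EL}
\frac{L_i}k\sum_{i'\ne i}\frac{L_{i'}}{|\theta_i-\theta_{i'}|^{N-2}}=1\qquad\text{for every }i.
\end{equation}
In particular $\mathcal F=\frac12-\frac1k\sum\log L_i$, and so $\prod L_i\ge e^{-C_0k}$. By \eqref{EL} and the inequality between the arithmetic and geometric means,
\[
2^{N-2}\ge\frac{k-1}k\,L_i\Big(\frac{e^{-C_0k}}{L_i}\Big)^{\frac1{k-1}} .
\]
Hence $L_i\le C_1$. Together with the lower bound on the product, this shows that $L_i\ge c_1>0$ for at least half of the indices. Both constants are independent of $n$.

\smallskip\noindent\emph{Step 3 - Conclusion.}
Suppose that there are minimizers which are not spread, for a sequence $n\to\infty$. Let $\pi_n$ be the uniform probability measure on the points $\theta_i$ with $L_i\ge c_1$. Summing \eqref{EL} over $i$, we find for every $T>0$
\[
\iint\min\{T,|\theta-\theta'|^{2-N}\}\,d\pi_n\,d\pi_n\le\frac4{c_1^2}+\frac{2T}k .
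\]
Along a subsequence $\pi_n\rightharpoonup\pi$ and the $|\Ga|$ hyperplanes converge. Letting $n\to\infty$ and then $T\to\infty$, we get
\[
\iint|\theta-\theta'|^{2-N}\,d\pi\,d\pi<\infty .
\]
On the other hand, the probability measure $\pi$ is carried by finitely many spheres of dimension $N-2$. A set of finite $(N-2)$-dimensional Hausdorff measure carries no probability measure for which this integral is finite \cite[Theorem 8.7]{M}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tball} and \ref{tspace}]
\emph{Step 1 - The configurations.}
Fix $n$ as in Proposition \ref{spread}. Being spread is an open condition. By Sard's theorem we can therefore choose a regular value $c_0>\min\mathcal F$ such that the compact manifold with boundary
\[
X_0=\{\mathcal F\le c_0\}
\]
consists of spread configurations. For a large integer $J$ we assign the heights
\[
m_{(j,g)}=J+j .
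\]
We restrict attention to the $\Ga$-symmetric parameters, which for $i=(j,g)$ we write as
\[
\xi_i=e^{s+z_j}g\theta_j,\qquad \La_i=\sqrt{J/k}\;e^{\ka(s+z_j)}L_j,\qquad t_{il}=t_{jl},\qquad\eta_{il}=g\eta_{jl}.
\]
Here $(L,\theta)\in\mathcal M_n$, $s\in\R$, and $z\in\R^n$ satisfies $\sum z_j=0$. We put $z_i=z_j$ for $i=(j,g)$.

These are coordinates on an open part of the fixed space of an orthogonal action of $\Ga$ on the parameters $q$. By Remark \ref{equiv}, this action preserves $\Phi_{\e,\om}$, and $u_q$ is $\Ga$-invariant for $q$ in the fixed space. The gradient of $\Phi_{\e,\om}$ at such a $q$ lies in the fixed space. So it suffices to find a critical point of the restriction.

\smallskip\noindent\emph{Step 2 - Signs for the limit energy.}
For $\om=0$ we have $A=\ka$ and $H=0$. Up to an additive constant,
\[
\frac{\Psi_0}{Jk}=\frac1{2k^2}\sum_{i\ne i'}\frac{L_iL_{i'}}{\big(2\cosh(z_i-z_{i'})-2\theta_i\cdot\theta_{i'}\big)^{\ka}}-\frac1k\sum_i\frac{m_i}J\log L_i .
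\]
This does not depend on $s$, and $z\cdot\na_z\Psi_0<0$ whenever $z\ne0$. As $z\to0$ and $J\to\infty$, the right side tends to $\mathcal F$ in $C^1(X_0)$. So we can fix $z_0>0$ and $J_0$ such that the outer normal derivative of $\Psi_0$ on $\de X_0$ is positive for $|z|\le z_0$ and $J\ge J_0$.

Fix $J\ge J_0$. Then fix $s_0$ so large that, on $X_0\times\{|z|\le z_0\}$,
\begin{equation}\label{s0}
\Big(\sum\La_i\Big)^2\le\frac M2\ \text{ for }s=-s_0,\qquad \Big(\sum\La_i\Big)^2\ge2M\ \text{ for }s=s_0.
\end{equation}
Let $X$ be the product of $X_0$ and the intervals in \eqref{tblock}. Let $D$ be the product of $\{|z|\le z_0\}$, $\{|s|\le s_0\}$ and the balls in \eqref{tblock}. On every face of $X\times D$ except $s=\pm s_0$, the function $\Phi_0$ has the sign required in Lemma \ref{block}.

\smallskip\noindent\emph{Step 3 - Existence.}
For small $\om_0$ the set $\cQ=[0,\om_0]\times X\times D$ is admissible. Moreover $\na\Phi_\om\to\na\Phi_0$ uniformly on $X\times D$ as $\om\to0$. By Proposition \ref{C1}, after reducing $\om_0$ there is $\e_0>0$ such that the signs of Step 2 hold for $\Phi_{\e,\om}$ whenever $\e<\e_0$ and $\om\le\om_0$.

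If $\om>0$, Proposition \ref{dil} and \eqref{s0} give $s\,\de_s\Phi_{\e,\om}<0$ at $s=\pm s_0$, after a further reduction of $\e_0$ and $\om_0$. Lemma \ref{block} then provides a critical point. If $\om=0$, the function $\Phi_{\e,0}$ does not depend on $s$. In this case we fix $s=0$ and apply the lemma to the remaining variables.

By Lemma \ref{grad} we obtain a solution of \eqref{eq} for all $\e<\e_0$ and $\om\in[0,\om_0]$. In view of \eqref{par}, this covers
\[
0<\al<\ka\e_0,\qquad p_\al-\frac{\om_0}{\ka}\,\al\le p\le p_\al .
\]

\smallskip\noindent\emph{Step 4 - The symmetry group.}
Let $q\in X\times D$, and let $g\in O(N)$ preserve $\sum m_i\delta_{\xi_i}$. Distinct $\Ga$-orbits carry distinct heights, so $g$ maps each orbit to itself. Thus every $\theta_i$ belongs to
\[
\bigcup_{h\in\Ga}\ker(g-h).
\]
If $g\notin\Ga$, these are $|\Ga|$ proper linear subspaces, which is impossible for a spread configuration. Hence the stabilizer of the measure is $\Ga$. Lemma \ref{sym} gives $\Sym(u_q)=\Ga$, provided $\e_0$ is small.

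\smallskip\noindent\emph{Step 5 - Multiplicity.}
We carry out the construction for $\ell$ different values of $J$, and take the smallest of the resulting $\e_0$ and $\om_0$. By \eqref{meas}, $\int F\to aM$ as $\e\to0$, and $M$ is strictly increasing in $J$. The integral $\int F$ is invariant under $O(N)$ and, when $\om=0$, under dilations. So the $\ell$ solutions are pairwise noncongruent for small $\e$.
\end{proof}

To leave the neighborhood of $p_\al$ we use an explicit configuration. The following lemma is proved in the Appendix.

\begin{lemma}\label{simplex}
Let $k=N+1$, and let $\Psi^*_\om$ be the function \eqref{Psi} with all $m_i=1$. There is a finite set $\mathcal E\subset(0,1)$ such that, for each $\om\in(0,1)\setminus\mathcal E$, the function $\Psi^*_\om$ has a critical point with the following properties. The $\xi_i$ are the vertices of a regular simplex centred at the origin, and the kernel of the Hessian is the tangent space to the $O(N)$-orbit.
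\end{lemma}

\begin{proof}[Proof of Theorem \ref{tasym}]
By compactness it suffices to treat a neighborhood of each $\bar\om\in\mathcal I$. The case $\bar\om=0$ is Theorem \ref{tball}, so let $\bar\om>0$.

Take the critical point of Lemma \ref{simplex} and a small slice through it, transversal to the $O(N)$-orbits and of complementary dimension. We may assume that the points $\xi_i$ span $\R^N$ throughout the slice. By the Morse lemma, $\Psi^*_{\bar\om}=\mathrm{const}+|v'|^2-|v''|^2$ in suitable coordinates $(v',v'')$ on the slice. So the signs in Lemma \ref{block} hold on a product of two small balls.

Now take $m_i=J+i$. As $J\to\infty$ and $\om\to\bar\om$, the gradient of $J^{-1}\Psi_\om(\sqrt J\La,\xi)$ tends to that of $\Psi^*_{\bar\om}(\La,\xi)$, locally uniformly. The signs therefore persist for large $J$ and $\om$ near $\bar\om$. Fix such a $J$ and add the factors \eqref{tblock}. For small $\e$, Proposition \ref{C1} and Lemma \ref{block} give a critical point of $\Phi_{\e,\om}$ restricted to the product of the slice and the internal variables.

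This product is transversal to the orbits of $O(N)$, and $\Phi_{\e,\om}$ is constant on them. So we have a critical point of $\Phi_{\e,\om}$, hence a solution. An orthogonal map preserving $\sum m_i\delta_{\xi_i}$ fixes each $\xi_i$, and is therefore the identity. By Lemma \ref{sym} the solution has trivial symmetry group. Multiplicity follows by varying $J$, as in Step 5 above.
\end{proof}

\section{Appendix}
We give here the proofs of the two finite dimensional lemmas of Section \ref{s4}.

\begin{proof}[Proof of Lemma \ref{block}]
There is no critical point on the boundary. Suppose that there is none in the interior either. We use a product metric and approximate $-\na\varphi$ uniformly by a smooth vector field $V$. We may arrange that $d\varphi(V)\le-c<0$ on $X\times D$, that $V$ points strictly inwards along the faces coming from $X$, and that it points strictly outwards along those coming from $D$.

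Every trajectory must leave $X\times D$ in bounded time, and it cannot do so before it meets $X\times\de D$. As soon as it meets this set it leaves, transversally to some face. The first meeting time is therefore a continuous function of the initial point, and it vanishes on $X\times\de D$.

Fix $x_0\in X$, and send $y\in D$ to the $D$-component of the exit point of the trajectory starting at $(x_0,y)$. This is a continuous retraction of the convex body $D$ onto $\de D$, which contradicts Brouwer's theorem. If $D$ is a point, we simply minimize $\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{simplex}]
For $r\in(0,1)$ we use the coordinates
\[
\xi_i=Rr\,e^{y_i}\theta_i,\qquad \La_i=|\xi_i|^\ka e^{\lambda_i},\qquad\theta_i\in S^{N-1}.
\]
Put $K_{ij}(t)=(2\cosh t-2\theta_i\cdot\theta_j)^{-\ka}$. Up to a constant,
\[
\Psi^*_\om=\Psi'-\Psi''+(A-\ka)\sum_iy_i,
\]
where
\begin{align*}
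\Psi'&=\sum_{i<j}e^{\lambda_i+\lambda_j}K_{ij}(y_i-y_j)-\sum_i\lambda_i,\\
\Psi''&=\frac12\sum_{i,j}e^{\lambda_i+\lambda_j}K_{ij}(y_i+y_j+2\log r).
\end{align*}

\smallskip\noindent\emph{Step 1 - A curve of critical points.}
Let the $\theta_i$ form a regular simplex, so that $\theta_i\cdot\theta_j=-1/N$ for $i\neq j$. Set
\[
h(r)=(r^2+r^{-2}-2)^{-\ka}+N\Big(r^2+r^{-2}+\frac2N\Big)^{-\ka},\qquad\gamma(r)=N\Big(2+\frac2N\Big)^{-\ka}-h(r).
\]
For $\lambda_i=\lambda$ and $y_i=s$ we have
\[
k^{-1}\Psi^*_\om=\tfrac12e^{2\lambda}\gamma(re^s)-\lambda+(A-\ka)s+\mathrm{const}.
\]
Near the simplex, these are exactly the configurations fixed by its symmetry group. Hence we have a critical point of $\Psi^*_\om$ at $s=0$ when
\begin{equation}\label{curve}
e^{2\lambda}=\frac1{\gamma(r)},\qquad A-\ka=\frac{rh'(r)}{2\gamma(r)}.
\end{equation}
On $(0,1)$ we have $h'>0$, with $h(0^+)=0$ and $h(1^-)=\infty$. So $\gamma$ has a single zero $r_*\in(0,1)$. As $r$ runs through $(0,r_*)$, the last quotient in \eqref{curve} is positive and goes from $0$ to $\infty$. Therefore every $\om\in(0,1)$ is attained.

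\smallskip\noindent\emph{Step 2 - The Hessian of $\Psi'$ in the limit $r=0$.}
Write $y_i=s+z_i$ with $\sum z_i=0$. The function $\Psi'$ is independent of $s$ and even in $z$, and its Hessian in $z$ at $z=0$ is negative definite.

For $z=0$ put
\[
D_{ij}=|\theta_i-\theta_j|^2,\qquad D_*=2+\frac2N,\qquad w_{ij}=\lambda_i+\lambda_j-\ka\log D_{ij}.
\]
Since $\sum_{i<j}D_{ij}=k^2-|\sum\theta_i|^2$, we can write, up to a constant,
\[
\Psi'=\sum_{i<j}\Big(e^{w_{ij}}-\frac{w_{ij}}N\Big)+\frac\ka N\sum_{i<j}\Big(\frac{D_{ij}}{D_*}-\log D_{ij}\Big)+\frac{\ka}{ND_*}\Big|\sum_i\theta_i\Big|^2 .
\]
Each summand is minimal at the simplex with $e^{2\lambda}=1/\gamma(0^+)$. The Hessian in $(\lambda,\theta)$ is therefore nonnegative there, and a vector in its kernel satisfies $\dot w_{ij}=\dot D_{ij}=0$. It follows that $\dot\lambda_i=0$ for all $i$, and that the Gram matrix of the $\theta_i$ is stationary. As the $\theta_i$ span $\R^N$, the vector is an infinitesimal rotation.

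Fix a slice in the variables $\theta$ through the simplex, complementary to its $O(N)$-orbit. We have shown that on this slice the Hessian $\mathcal H_0$ of $\Psi'$ in $(\lambda,\theta,z)$ is nonsingular.

\smallskip\noindent\emph{Step 3 - Conclusion.}
Let $\mathcal H(r)$ be the Hessian of $\Psi^*_\om$ in $(s,\lambda,\theta,z)$, on the slice, at the critical point \eqref{curve}. As $r\to0$,
\[
\Psi''=\frac12r^{2\ka}\Big(\sum_ie^{\lambda_i+\ka y_i}\Big)^2+O(r^{2\ka+2})\qquad\text{in }C^2_{\rm loc}.
\]
So the $ss$ entry of $\mathcal H(r)$ is $-(C+o(1))r^{2\ka}$ with $C>0$. The other entries of that row and column are $O(r^{2\ka})$, and the remaining block tends to $\mathcal H_0$. Thus
\[
\det\mathcal H(r)=-(C+o(1))\,r^{2\ka}\det\mathcal H_0\ne0\qquad\text{for small }r.
\]
Since $2\ka$ is an integer, $\det\mathcal H(r)$ is an algebraic function of $r$, real analytic on $(0,r_*)$. It is not identically zero, so it has finitely many zeros. We take for $\mathcal E$ the set of the corresponding values of $\om$.
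\end{proof}

\end{document}
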